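\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Ho}{\mathcal H}
\newcommand{\db}{\bar\partial}

\title{Orthogonal polynomials in the normal matrix model with two insertions: all phases and transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar orthogonal polynomials of degree $n$ for the weight $|z^2+a^2|^{2cN}e^{-N|z|^2}$ as $n/N\to t$. For all $a,c,t>0$, and without assuming that $cN$ is an integer, we determine the mother body, prove strong asymptotics everywhere off it, and find the limiting distribution of the zeros. Kieburg, Kuijlaars and Lahiry did this for $a^2\ge 2c$, integer $cN$, and $t$ below a first critical value. In the full range the droplet may be disconnected, or simply, doubly or triply connected. All transitions are included. When the holes close up, the asymptotic formula contains the Hastings--McLeod solution of Painlev\'e II. The proof combines a $\db$ problem with a scalar steepest descent analysis.
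\end{abstract}

\section{Introduction}

\subsection{Planar orthogonal polynomials}

Fix $a,c>0$, let $N>0$ be real, and put
\[
V(z)=c\log(z^2+a^2),\qquad W=e^{NV},\qquad Q(z)=|z|^2-2\Re V(z).
\]
Let $P_{n,N}$ be the monic orthogonal polynomial of degree $n$ for the inner product
\[
\langle f_1,f_2\rangle=\int_\C f_1\overline{f_2}\,e^{-NQ}dA ,
\]
where $dA$ is area measure, and let $\|\cdot\|$ be the associated norm. This polynomial is the expected characteristic polynomial of an $n\times n$ random normal matrix with potential $Q$. As $n/N\to t$, the eigenvalues fill a compact set $\Omega_t$ of area $\pi t$, the droplet. It is characterized \cite{HM,ST} by the existence of a constant $\ell$ such that
\begin{equation}\label{udef}
2u(z):=Q(z)-\frac2\pi\int_{\Omega_t}\log|z-s|\,dA(s)-\ell
\end{equation}
is non-negative on $\C$ and vanishes on $\Omega_t$.

Hedenmalm and Wennman \cite{HW} found the asymptotics of planar orthogonal polynomials outside, and close to, the outer boundary of a connected droplet with smooth boundary. Byun, Yang and Yoo \cite{BYY} give refinements that cover droplets with holes. These results do not reach the zeros, which in the known examples gather on a system of curves, called the mother body.

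\subsection{Normal matrix model with insertions}

For one insertion, Balogh, Bertola, Lee and McLaughlin \cite{BBLM} obtained strong asymptotics in the whole plane, including a Painlev\'e II transition at which the droplet acquires a hole. Related results concern several charges of bounded strength \cite{LY}, lemniscate droplets \cite{BGM}, and the spherical ensemble \cite{BFKL}. For several macroscopic charges with disjoint circular holes, the droplet was found in \cite{BH} and the partition function in \cite{LW}.

The closest earlier work is by Kieburg, Kuijlaars and Lahiry \cite{KKL}. For $a^2\ge2c$ they describe three phases of the present model, separated by values $t^*<t_c$. Using a $3\times3$ Riemann--Hilbert problem, they prove strong asymptotics off the mother body for $t<t^*$ and integer $cN$ \cite[Theorem 2.5]{KKL}. They expect the integrality to be unnecessary, and they leave open the cases $t\ge t^*$ and $a^2<2c$.

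We remove all three restrictions. For $a^2<2c$ there are further phases: the droplet has two components for small $t$, and for $a^2<c$ and large $t$ the two charges share a single non-circular hole.

\subsection{\boldmath A $\db$ problem and a contour integral}

Following Its and Takhtajan \cite{IT}, we pair a function $R$ with its weighted Cauchy transform
\[
\psi_R(z)=\frac1\pi\int_\C\frac{R(s)e^{-NQ(s)}}{\bar z-\bar s}\,dA(s),\qquad \partial\psi_R=Re^{-NQ}.
\]
Our starting point is the following identity. Like the contour reductions in \cite{BBLM,LY}, it comes from Stokes' theorem. It is local, so the branching of $W$ is harmless.

\begin{lemma}\label{stokes}
Let $R$ be continuous, with $\|R\|<\infty$ and $\db R$ locally bounded. Let $G$ be a Jordan domain with piecewise $C^1$ boundary and $\pm ia\notin\overline G$. For $z\in G$ and any branch of $W$ on $\overline G$,
\begin{multline}\label{rep}
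R(z)W(z)=\frac1{2\pi i}\oint_{\partial G}e^{Nz\bar w}\left[\frac{R(w)W(w)e^{-N|w|^2}}{w-z}\,dw-\frac{N\psi_R(w)}{\overline{W(w)}}\,d\bar w\right]\\
+\frac1\pi\int_G\frac{\db R(w)\,W(w)e^{N(z-w)\bar w}}{z-w}\,dA(w).
\end{multline}
\end{lemma}

\begin{proof}
Apply the Cauchy--Pompeiu formula to $U(w)=R(w)W(w)e^{N(z-w)\bar w}$. This gives the first and last terms, together with $\frac N\pi\int_GU\,dA$. Since $U=\partial_w(\psi_Re^{Nz\bar w}/\overline W)$, Stokes' theorem turns that integral into the middle term.
\end{proof}

\section{Statement of results}

We write $T=t+2c$ and $\delta=n-Nt$, and $\I$ denotes the open first quadrant.

\subsection{The droplet}

Define an open set $\Ho$ and a number $t_c$ by
\[
\begin{array}{lll}
\Ho=\{|z-ia|<\sqrt c\}\cup\{|z+ia|<\sqrt c\},& t_c=a^2+2a\sqrt c-c,&\text{if }a^2\ge c,\\[2pt]
\Ho=\{re^{i\theta}:r^2<2c-2a^2\cos2\theta\},& t_c=2a^2,&\text{if }a^2<c.
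\end{array}
\]
The second set is a Neumann oval, a classical quadrature domain. In both cases $\Ho\subset\{|z|^2<T\}$ if and only if $t\ge t_c$. Put $\omega=a+\sqrt{t/2}-\sqrt T$.

\begin{theorem}\label{thm:droplet}
\textup{(a)} If $t\ge t_c$, then $\Omega_t=\{|z|^2\le T\}\setminus\Ho$.

\textup{(b)} If $t<t_c$ and $\omega>0$, then $\Omega_t$ is bounded by a regular analytic Jordan curve around $0$.

\textup{(c)} If $t<t_c$ and $\omega\le0$, then
\begin{equation}\label{twocomp}
\Omega_t=\Big\{re^{i\theta}:0\le r\le\sqrt T,\ \min_\pm\big|\sqrt{T-r^2}\,e^{i\theta}\pm a\big|\le\sqrt{t/2}\Big\}.
\end{equation}
For $\omega<0$ this set has two components, each bounded by a regular analytic Jordan curve. For $\omega=0$ the two parts meet at $0$, where the boundary consists of two tangent analytic arcs with opposite non-zero curvatures.
\end{theorem}

\subsection{The mother body}

For $t<t_c$ we define, outside the droplet,
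\[
g(z)=\frac1{\pi t}\int_{\Omega_t}\log(z-s)\,dA(s),\qquad S=V'+tg'.
\]
Thus $S$ is the Schwarz function of $\partial\Omega_t$.

For $t\ge t_c$ we let $S$ be the Schwarz function of $\partial\Ho$ instead. It is given by
\begin{equation}\label{phole}
p(z):=zS(z)=p_0+\zeta(z)+\frac{p_1^2}{\zeta(z)},
\end{equation}
where, for $\Im z>0$ and with the principal square root,
\[
\begin{array}{c|cccc}
&\zeta(z)&p_0&p_1&x_0\\\hline
a^2\ge c&-ia(z-ia)&a^2+c&a\sqrt c&0\\
a^2<c&(c^2-a^4-a^2z^2)^{1/2}-c&2c&a^2&\sqrt{c^2-a^4}/a
\end{array}
\]
We extend $p$ as an even function to $\C_0=\C\setminus\{x\in\R:|x|\ge x_0\}$. The equation $p(iy)=T$ has two solutions $y>a$, namely $\beta\le\sqrt T$ and $T/\beta$, where
\[
\beta+\frac T\beta=\frac{T+a^2-c}a\quad(a^2\ge c),\qquad\quad \beta^2+\frac{T^2}{\beta^2}=\frac{Tt}{a^2}\quad(a^2<c).
\]
They coincide exactly when $t=t_c$. For $\Im z>0$ put
\[
H(z)=\int_{i\beta}^z(S-V')\,ds,\qquad \mathcal G(z)=\Re\int_{i\beta}^z\Big(\frac Ts-S(s)\Big)ds,
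\]
and extend both evenly. Then $H$ is analytic on $\C_0$ and $\mathcal G$ is continuous on $\C\setminus\{0,\pm ia\}$.

\begin{theorem}\label{thm:mother}
\textup{(a)} Let $t<t_c$. There is a compact set $\Sigma\subset\Omega_t$, symmetric in both axes, such that $g'$ continues analytically to $\C\setminus\Sigma$ and across no point of $\Sigma$. Its real part is of the form $\{x_0\le|x|\le x_1\}$, with $x_0=0$ exactly when $\Omega_t$ is connected. If $S$ has no critical point in $\I\setminus\Omega_t$, then $\Sigma\subset\R$. Otherwise $\Sigma$ also contains one analytic arc in each quadrant, which joins an endpoint of the real part to a critical value of $S$.

\textup{(b)} Let $t\ge t_c$. There is a Jordan curve $\Gamma$ around $[-ia,ia]$, made of four analytic arcs from $\pm i\beta$ to two real points $\pm x_1$, such that $\mathcal G=0$ on $\Gamma$ and $\mathcal G>0$ in the part of $\{|z|^2\le T\}$ outside $\Gamma$. In this case we set
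\[
\Sigma=\Gamma\cup\{x\in\R:x_0\le|x|\le x_1\}.
\]
\end{theorem}

We call $\Sigma$ the mother body. For $a^2\ge2c$ these are the shapes announced in \cite[Section 1.2]{KKL}. For $a^2<c$ the real segments in (b) may be absent, for example when $x_0^2\ge T$.

\subsection{Strong asymptotics of the polynomials}

Let $t<t_c$. Define $F$ by $F(z)^2=\mathcal F(z^2)$, where $\mathcal F$ maps the exterior of $\{z^2:z\in\Omega_t\}$ conformally onto the exterior of the unit disk, and normalize it by $F(z)\sim z/\rho$ at infinity with $\rho>0$. If $\omega\ge0$, then $F$ is the exterior conformal map of $\Omega_t$, and we put $\Theta_n=1$. If $\omega<0$, then $F$ is two-valued, $F_0:=\mathcal F(0)<-1$, and we put
\[
\Theta_n=\left(\frac{F^2-F_0^{-1}}{F^2-F_0}\right)^{(-1)^n/4}.
\]
With branches chosen so that it behaves like $z^n$ at infinity, define
\begin{equation}\label{Pin}
\mathcal P_n=(\rho F')^{1/2}\,\Theta_n\,(\rho F)^{\delta}\,e^{Ntg}.
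\end{equation}

\begin{theorem}\label{thm:pre}
Let $0<t<t_c$ and let $n,N\to\infty$ with $\delta$ bounded. Then $\mathcal P_n$ continues to a single-valued analytic function on $\C\setminus\Sigma$. It has no zeros, except for a simple zero at $0$ when $\omega<0$ and $n$ is odd. Uniformly on compact subsets of $\overline\C\setminus\Sigma$,
\[
P_{n,N}(z)=\mathcal P_n(z)\big(1+O(N^{-1})\big).
\]
If $\omega=0$, the error term is to be replaced by $O(N^{-1/10})$.
\end{theorem}

\begin{remark}
The value $t=t^*$ is not exceptional here. For $\delta=0$ and $\omega>0$ we have $\mathcal P_n=(\rho F')^{1/2}e^{ng}$, as in \cite{KKL}. For $\delta\neq0$, the formula of \cite{KKL} should be read with $g$ taken at the parameter $n/N$, as in its proof. Keeping $t$ fixed produces the additional factor $(\rho Fe^{-g})^\delta$. The factor $\Theta_n$ is of the kind found by Widom \cite{Wi} for orthogonality on several curves.
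\end{remark}

Now let $t\ge t_c$. Let $F$ map each component of $\Ho$ conformally onto the unit disk, with $F(0)=0$ for the oval. For $z,w$ in the same component put
\begin{equation}\label{kernels}
\mathcal L(z,w)=\frac{\sqrt{F'(z)}\sqrt{F'(w)}}{F(z)-F(w)},\qquad
\mathcal S(z,w)=\frac{\sqrt{F'(z)}\,\overline{\sqrt{F'(w)}}}{1-F(z)\overline{F(w)}},
\end{equation}
and let both vanish otherwise. Up to normalization these are the Garabedian and Szeg\H o kernels. They continue to $\C_0$ by Schwarz reflection. Define
\[
P_0(z)=z^n\Big(1+\frac{a^2}{z^2}\Big)^{-cN},\qquad
\Lambda_n(z)=i\beta\big[\mathcal L(i\beta,z)+(-1)^n\mathcal L(i\beta,-z)\big],
\]
where $P_0$ has its cut on $[-ia,ia]$. For $a^2\ge c$ and $\Im z>0$ we simply have $\Lambda_n(z)=i\beta/(i\beta-z)$, and $e^{NH(z)}$ is a constant multiple of $e^{-iaNz}(z+ia)^{-cN}$.

Let $q_{\rm HM}$ be the Hastings--McLeod solution of $q''=sq+2q^3$, which is positive on $\R$ and behaves like $\Ai$ at $+\infty$ \cite{HMc}. Put
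\begin{equation}\label{gamma}
\gamma_N=\begin{cases}(2\pi\varkappa N)^{-1/2},\quad \varkappa=-i\beta p'(i\beta)>0,&\text{if }t>t_c,\\[2pt]
\lambda^{-1}q_{\rm HM}(\delta/\lambda),\quad\lambda=(\alpha N)^{1/3},&\text{if }t=t_c,\end{cases}
\end{equation}
where $\alpha=aT/\sqrt c$ for $a^2\ge c$ and $\alpha=4a^2$ for $a^2<c$.

\begin{theorem}\label{thm:post}
Let $n,N\to\infty$. Assume that $t>t_c$ and $\delta$ is bounded, or that $t=t_c$ and $\delta=O(N^{1/3})$. Uniformly on compact subsets of $\overline\C\setminus\Sigma$,
\begin{align}
P_{n,N}(z)&=P_0(z)\,(1+o(1))&&\text{outside }\Gamma,\label{out}\\
P_{n,N}(z)&=\gamma_NP_0(i\beta)\,\Lambda_n(z)\,e^{NH(z)}(1+o(1))&&\text{inside }\Gamma.\label{in}
\end{align}
If $t>t_c$, the error in \eqref{out} is exponentially small, and the error in \eqref{in} is $O(N^{-1})$ for $a^2\ne c$ and $O(N^{-1/10})$ for $a^2=c$.
\end{theorem}

\begin{theorem}\label{thm:zeros}
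Let $a,c,t>0$ and let $n,N\to\infty$ with $\delta$ bounded. All zeros of $P_{n,N}$ tend to $\Sigma$, except for the zero at $0$ that parity forces for odd $n$. The normalized zero counting measures converge weakly to the measure $\frac1{2\pi t}|S_+-S_-|\,|dz|$ on $\Sigma$. Here $S_\pm$ are the boundary values of $S$, and for $t\ge t_c$ one replaces $S$ by $T/z$ outside $\Gamma$.
\end{theorem}

\subsection{About the proof and the organisation of the paper}

Section \ref{sec:droplet} determines the droplet. In Section \ref{sec:saddle} we choose the contour in \eqref{rep} by a mountain pass argument, which also produces the mother body. The saddle points lie off the droplet, so precise asymptotics of $\psi_R$ are needed only there. We obtain them in Section \ref{sec:dbar}, using the first step of Hedenmalm's error function ansatz \cite{He} and H\"ormander's estimate. The appearance of Szeg\H o kernels off the droplet is known from \cite{AC,HW2}.

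Section \ref{sec:steep} contains the steepest descent analysis. For $t\ge t_c$ the polynomial is so small in the holes that a direct $L^2$ approximation does not detect it. We therefore subtract an explicit outer part and analyze the remainder on its own scale.

Throughout, $C$ and $\eta$ denote large and small positive constants that may change from line to line, and $O(N^{-\infty})$ means $O(N^{-j})$ for every $j$.

\section{Proof of Theorem \ref{thm:droplet}}\label{sec:droplet}

\subsection{\boldmath The case $t\ge t_c$}

We have $\Ho=\{|\zeta|<p_1\}$, and $S(z)=\bar z$ on $\partial\Ho$. For the upper disk this is clear, since $S=-ia+c/(z-ia)$. For the oval it follows from the identity $a^2z^2=-\zeta p$, which on $|\zeta|=a^2$ gives $|z|^2=p=2c-2a^2\cos2\theta$. Explicitly,
\begin{equation}\label{oval}
S=z\,\frac{c+(c^2-a^4-a^2z^2)^{1/2}}{z^2+a^2},\qquad z^2S^2+a^2(z^2+S^2)=2czS .
\end{equation}
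In both cases the only poles of $S$ in $\Ho$ are $\pm ia$, with residue $c$. By \eqref{phole},
\begin{equation}\label{Imp}
\Im p>0\ \text{ in }\I\cap\Ho,\qquad \Im p<0\ \text{ in }\I\setminus\overline\Ho .
\end{equation}

Let $u_\Ho=\frac12|z|^2-\Re\int S\,dz$ in $\Ho$, normalized to vanish on $\partial\Ho$, and extend it by zero. It is $C^1$ away from $\pm ia$. It is positive in $\Ho$, because $\partial_\theta u_\Ho=\Im p$ and, for the oval, $S(x)>x$ on $\Ho\cap(0,\infty)$. Put
\[
u_0(z)=\tfrac12(|z|^2-T)-T\log(|z|/\sqrt T)\ge0 .
\]
For $t\ge t_c$, the function $u_\Ho+u_0\mathbf 1_{|z|^2>T}$ has the Laplacian and the growth required in \eqref{udef} for the set $\{|z|^2\le T\}\setminus\Ho$. It is non-negative and vanishes on that set. This proves (a).

\subsection{\boldmath The case $t<t_c$}

Let $D=\{u>0\}$ and $K=\{u=0\}$. The function $u$ is $C^1$ away from $\pm ia$, and $S=\bar z-2\partial u$. Hence $p=zS$ is meromorphic in $D$, extends continuously as $|z|^2$ on $K$, is real on the axes, and equals $T$ at infinity. Also $\partial_\theta u=\Im p$.

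Let $D_1$ be the component of $D\cap\I$ adjacent to $ia$. Near $ia$ we have $p=iac/(z-ia)+O(1)$, and $\Im p=0$ on the rest of $\partial D_1$. So $p$ is a proper map of $D_1$ to the upper half-plane $\C^+$. It takes large values only once, so it is conformal.

On any other component of $D\cap\I$, the function $p$ is a real constant, and $|z|^2=p$ on the boundary inside $\I$. Since $u(0)$ is finite, such a component can only be $\I\cap\{|z|^2>T\}$. If it occurs, then $u=u_1+u_0\mathbf 1_{|z|^2>T}$ with $u_1$ supported in $|z|^2\le T$. The same $u_1$ then works for every larger $T$, so $u_1=u_\Ho$ by uniqueness, which contradicts $t<t_c$.

Thus $D\cap\I=D_1$, and $D$ is connected. Since $\partial_\theta u\ge0$ in $\I$, a point $iy\in K$ forces the whole circle $|z|=|y|$ into $K$. In particular $(ia,i\infty)\subset D$, and $p$ maps this ray onto $(T,\infty)$. Let $iy_0$ be the highest point of $K$ on the imaginary axis, with $y_0=0$ if there is none. Then $p$ maps $(iy_0,ia)$ onto $(-\infty,s_1)$, where $s_1=y_0^2<T$.

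Regard $X=(z+S)^2$ and $Y=4p-X=-(z-S)^2$ as functions of $p\in\C^+$. On $\partial K$ they equal $4(\Re z)^2$ and $4(\Im z)^2$. On the real axis $X\ge0\ge Y$, and on the imaginary axis $X\le0\le Y$. By reflection $X$ is rational. It has a simple pole at $T$, because $p$ is a univalent function of $z^{-2}$ near $z=\infty$. From $z=ia(1+c/p+O(p^{-2}))$ we get
\[
a^2X=-p^2+2(c+a^2)p+O(1)\qquad\text{as }p\to\infty .
\]
On $(ia,i\infty)$ the function $p-|z|^2$ changes sign, so $X$ has a zero $s_*>T$, necessarily of even order. Also $X(s_1)=0$. Therefore
\begin{equation}\label{curve}
(z+S)^2=X=\frac{(p-s_1)(p-s_*)^2}{a^2(T-p)},\qquad s_*=s_0-\frac{s_1}2,\quad s_0=a^2+2c+\frac t2 .
\end{equation}
In particular $z$ is an algebraic function of $p$, and it extends continuously to $\R\setminus\{T\}$. By the sign rules above, $\partial K\cap\I$ is the curve
\begin{equation}\label{param}
2z=\sqrt{X(p)}+i\sqrt{Y(p)},\qquad p\in(s_1,T),\quad Y(p)>0 .
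\end{equation}
It is regular because $|z|^2=p$ on it.

Suppose $s_1>0$. Then $p+|z|^2$ changes sign on $(iy_0,ia)$, so $Y$ has a double zero $-r<0$. The third zero of $Y$ is simple and lies in $(s_1,T)$. So \eqref{param} and its reflections form a regular analytic Jordan curve around $0$. The equation $Y(-r)=0$ reads
\[
(r+s_1)(r+s_0-s_1/2)^2=4a^2r(T+r).
\]
Since $s_*>s_1$, the left side decreases when $s_1$ is lowered to $0$. Hence $r+s_0<2a\sqrt{T+r}$, that is, $(\sqrt{T+r}-a)^2<t/2$. Thus $\omega>0$.

Suppose $s_1=0$. The zeros of $Y$ are then $0$ and $T-(a\pm\sqrt{t/2})^2$. Since $Y\ge0$ on $(-\infty,0)$, we get $\omega\le0$. Now \eqref{param} is the boundary of \eqref{twocomp}, and the zeros of $Y$ are simple if $\omega<0$. If $\omega=0$, then $X$ has a simple zero and $Y$ a double zero at $0$, which gives the two tangent arcs.

In all cases $K$ is the closure of its interior, so $K=\Omega_t$. \qed

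\section{Saddle points and the mother body}\label{sec:saddle}

From now on we treat two settings in parallel.
\begin{description}
\item[Case I ($t<t_c$).] $K=\Omega_t$, $D=\C\setminus K$, and $u$ is given by \eqref{udef}.
\item[Case II ($t\ge t_c$).] $D=\Ho$, $K=\C\setminus\Ho$, and $u=u_\Ho$.
\end{description}
The boundary $\partial D$ is regular analytic, except for a double point at $0$ when $\omega=0$ in Case I or $a^2=c$ in Case II. On the $D$ side of each boundary arc we have $u=v^2$. Here $v$ is real analytic in a two-sided collar of the arc, $v>0$ on the $D$ side, and $\nu=2\db v$ is the unit normal on the arc pointing into $D$.

\subsection{The mountain pass}

Let $\sigma(w)=\overline{S(w)}$ in $D$ and $\sigma(w)=w$ in $K$. This is a continuous map of the Riemann sphere that commutes with the reflections in both axes. For $z$ in the interior $K^\circ$ of $K$, put
\[
\phi_z(w)=u(w)-\tfrac12|w-z|^2,\qquad\text{so that}\qquad\nabla\phi_z(w)=z-\sigma(w).
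\]
This function is superharmonic in $\C$ and harmonic in $D\setminus\{\pm ia\}$. Its critical points are the local maximum $w=z$ and the solutions of $\sigma(w)=z$ in $D$, which we call \emph{saddles}. They are non-degenerate unless $z$ is one of the finitely many critical values of $S|_D$. The height $\phi_z(w(z))$ of a non-degenerate saddle has gradient $w(z)-z$ with respect to $z$. We use two facts.

\begin{itemize}
\item[(F1)] Different ascending sectors at a saddle of height $h$ lie in different components of $\{\phi_z>h\}$. Otherwise a loop on which $\phi_z\ge h$ would enclose a descending sector, against the minimum principle.
\item[(F2)] A component of $\{\phi_z>h\}$ on which $\phi_z$ is bounded above is a bounded set and contains $z$. Indeed, in Case II or for $z=0$ we have $\phi_z\to-\infty$ at infinity. Otherwise $\phi_z(w)=\Re(\bar zw)-T\log|w|+O(1)$, and from any distant point of $\{\phi_z>h\}$ the function increases to $+\infty$ in the direction $z$. So the component is bounded, and it contains a local maximum.
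\end{itemize}

Define
\[
m(z)=\sup_\gamma\min_\gamma\phi_z ,
\]
where $\gamma$ runs over the paths from $z$ to $\{\phi_z>0\}$. Then $-\frac12|z-ia|^2\le m(z)<0$. Let $G_z$ be the component of $\{\phi_z>m(z)\}$ that contains $z$. Since $u\ge0$, it contains the disk
\[
\Delta_z=\{w:|w-z|^2<-2m(z)\}.
\]
We call a saddle \emph{active} if it lies on $\partial G_z$.

\begin{lemma}\label{pass}
\textup{(a)} $G_z$ is a Jordan domain whose closure avoids $\pm ia$. There is an active saddle, and $m$ is continuous.

\textup{(b)} Suppose that $z_0$ is not a critical value, and let $w_j(z)$ be the continuations of its active saddles. For $z$ near $z_0$ we have $m(z)=\max_j\phi_z(w_j(z))$, and the active saddles are the maximizers. There is a Jordan curve $\gamma_z$ around $G_z$, not enclosing $\pm ia$, that crosses each $w_j(z)$ along a segment in the steepest descent direction and satisfies $\phi_z\le m(z)-\eta$ elsewhere.

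\textup{(c)} Let $z\in K^\circ$ be close to a given point of $\partial D\setminus\{0\}$. The only active saddle is the Schwarz reflection $w$ of $z$. On the circle $C_z$ with center $z$ through $w$ we have $\phi_z(s)\le m(z)-\eta|s-w|^2$.

\textup{(d)} Let $\Im z>0$. Counted with multiplicity, there is one saddle in the lower half-plane, and it is not active. In $\C^+$ there are two saddles in Case I and one in Case II. If $z\in\I$, these lie in $\I$.
\end{lemma}

\begin{proof}
(a) We have $\phi_z\le0$ on $G_z$, so $G_z$ is bounded by (F2). It is simply connected by the minimum principle. It contains no saddle, since by (F1) and (F2) one of the sectors of that saddle would lead to $\{\phi_z>0\}$ within $G_z$. At a saddle on its boundary it fills exactly one sector, by (F1). Hence $\partial G_z$ is a piecewise $C^1$ Jordan curve. If this curve carried no saddle, we could push it outward to a curve on which $\phi_z<m(z)$, contradicting the definition of $m$.

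Lower semicontinuity of $m$ is clear. Upper semicontinuity holds because $\partial G_{z_0}$ separates $z$ from $\{\phi_z>0\}$ for $z$ near $z_0$.

(b) Consider a Jordan curve around $z$ that does not enclose $\pm ia$. Suppose that the maximum $h<0$ of $\phi_z$ on it is attained at a saddle, where the curve separates the two ascending sectors. By (F2), the inner sector leads to $z$ and the outer one to $\{\phi_z>0\}$. So $m(z)=h$, and $G_z$ lies inside the curve. Now push $\partial G_{z_0}$ slightly outward, keeping the saddles fixed, and then let the resulting curve move with the $w_j(z)$. This gives $\gamma_z$, which encloses no other saddle, and the observation applies to it.

(c) On $C_z$ we have $\phi_z=\max(v,0)^2+\text{const}$. After rescaling $C_z$ to unit size, $v$ is $C^2$-close to a linear function. So the critical point $w$ is the unique maximum on $C_z$, and it is uniformly non-degenerate. The circle encloses no other saddle, and we argue as in (b).

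(d) The map $\sigma$ preserves each extended axis. So the signed number of solutions of $\sigma(w)=z$ in a half-plane or quadrant is constant as $z$ moves in $\C^+$ or $\I$, respectively. Saddles count negatively, and the solution $w=z\in K^\circ$ counts $+1$. For large $z$ there is one saddle near each of $\pm ia$, with real part of the same sign as $\Re z$, and in Case II there is also the solution $w=z$. This gives the counts.

Suppose that a saddle $w$ with $\Im w<0$ were active. Take the union of $G_z$, the point $w$, and the component of $\{\phi_z>m(z)\}$ containing the other sector at $w$. Reflect the lower half of this set into the upper half-plane. The result is a connected set that joins $z$ to $\{\phi_z>0\}$ and on which $\phi_z>m(z)$. This is a contradiction.
\end{proof}

Let $\Sigma_0$ be the closure of the set of points of $K^\circ$ near which $m+\frac12|z|^2$ is not harmonic. It has no isolated points, since $m$ is continuous, and it avoids $\partial D\setminus\{0\}$ by (c). On $K^\circ\setminus\Sigma_0$ the function $w(z)=z+\nabla m(z)$ is anti-analytic, takes values in $D$, and satisfies $\sigma(w(z))=z$. Away from critical values it is the unique active saddle. By (c), the formula
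\[
S(z)=\overline{w(z)}
\]
continues $S$ analytically from $D$ to $\C\setminus\Sigma_0$, and $S'\ne0$ on $K\setminus\Sigma_0$.

In Case II, part (d) shows that $\Sigma_0\subset\R$, so this continuation is \eqref{phole} and $\Sigma_0\cap\C_0=\emptyset$. There are no critical values for the disks. For the oval, \eqref{oval} shows that the only ones are $\pm x_0$.

\subsection{Proof of Theorem \ref{thm:mother} (a)}

We take $\Sigma=\Sigma_0$. It is non-empty, since $g'\sim1/z$ cannot be entire. The function $S$ has degree three on the Schottky double of $D\cup\{\infty\}$. By the Riemann--Hurwitz formula it has at most four critical values if $K$ is connected, and at most six otherwise. By symmetry at most one of them, $z_*$, lies in $\I$.

\emph{The open quadrant.} For $z\in K^\circ\cap\I$, let $h_1,h_2$ be the heights of the two saddles in $\I$. By Lemma \ref{pass}, near each of its points other than $z_*$ the set $\Sigma\cap\I$ is the analytic arc $h_1=h_2$. It does not accumulate at $0$, because one height tends to $-\infty$ as $z\to0$, the saddle being close to $T/\bar z$.

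\emph{The imaginary axis.} Let $z=iy$ with $0<y<y_0$. By the intermediate value theorem, the saddles in $\C^+$ are $w_1\in(iy_0,ia)$ and $w_2\in(ia,i\infty)$. Hence $h_2-h_1$ increases with $y$. Near $iy_0$ only $w_1$ is active. Just above a highest point of $\Sigma$ on this segment, Lemma \ref{pass}(b) would make $w_2$ the active saddle, which is impossible. So $\Sigma$ avoids the segment.

\emph{The real axis.} Write $K\cap[0,\infty)=[x_-,x_+]$ and let $x\in(x_-,x_+)$. Equation \eqref{curve} is symmetric in $z$ and $S$ and cubic in each. It shows that the three saddles have sum $T/x+2cx/(x^2+a^2)$. The largest real saddle $r(x)>x_+$ is a strictly decreasing function of $x$. It is the limit of one of the two saddles in $\I$ as $z\to x$. Let $l(x)$ be the limit of the other. Since $xr=p(r)$ and $p$ increases on $(x_+,\infty)$, the function
\[
k(x)=3xr(x)-T-\frac{2cx^2}{x^2+a^2}
\]
is strictly decreasing. If all saddles are real, then $k\ge0$. Otherwise $l$ is non-real and $k=2x(r-\Re l)$. Choose $x^\circ\in[x_-,x_+]$ with $k>0$ to its left and $k<0$ to its right.

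On $(x^\circ,x_+)$ the saddles are simple, and the difference of heights $h_r-h_l$ has derivative $r-\Re l<0$. Near $x_+$ only $r$ is active. As on the imaginary axis, it follows that $\Sigma$ avoids $(x^\circ,x_+)$.

On $(x_-,x^\circ)$ the saddle $r$ is simple. Indeed, a triple saddle gives $k=0$, and a double one would split into a non-real pair with $k<0$. So $r>\Re l$, and $h_r-h_l$ is strictly increasing. Hence $\Sigma\cap\I$ can accumulate at no more than one real point $x_*$.

\emph{Conclusion.} The function $|h_1-h_2|$ is subharmonic in $K^\circ\cap\I$, so the arcs of $\Sigma\cap\I$ cannot enclose a region. Their ends are at $z_*$ or $x_*$. Thus there is at most one arc, and it joins these two points. If $S$ has a critical point in $D\cap\I$, the degree count in Lemma \ref{pass}(d) places its image under $\sigma$ in $K^\circ\cap\I$. The two saddles are interchanged around that point, so the arc is present. Otherwise it is absent.

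By Lemma \ref{pass}(b), $\Sigma$ is therefore a finite union of disjoint trees, and every leaf is a critical value. Each tree has at least two leaves. If $K$ is connected, then $0\in\Sigma$, since for small real $x\ne0$ the active saddles are a non-real pair. The bounds of four and six leaves, together with the symmetry, leave room for exactly one tree in each component of $K$. They also force $x_*$ to be an endpoint of the real part when the arcs are present. \qed

\subsection{Proof of Theorem \ref{thm:mother} (b)}

In polar coordinates $\partial_\theta\mathcal G=\Im p$ and $r\partial_r\mathcal G=T-\Re p$. In $\overline\Ho$ we have $\mathcal G=u-u_0+\text{const}$. Put $\Ho_\beta=\Ho\cap\{|z|<\beta\}$ and consider the Jordan domain $U=\{z\in\I:|z|^2<T\}\setminus\overline{\Ho_\beta}$.

Starting from $\mathcal G(i\beta)=0$, the function $\mathcal G$ decreases along the circle $|z|=\beta$ in $\Ho$, by \eqref{Imp}. It continues to decrease along $\partial\Ho$ as $|z|$ decreases. It is also negative on the part of the imaginary axis below the upper disk, if there is one, since $p<a^2<T$ there.

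In the other direction, $\mathcal G$ increases from $i\beta$ to $i\sqrt T$, and then along the circle $|z|^2=T$ down to the real axis. On the positive real axis $\Re p\le2c<T$, so $\mathcal G$ increases from $-\infty$ and has one zero $x_1$.

Thus $\mathcal G$ changes sign on $\partial U$ exactly at $i\beta$ and $x_1$. By the maximum principle, the sets $\{\mathcal G>0\}$ and $\{\mathcal G<0\}$ in $U$ are connected. So the zero set is a single analytic arc from $i\beta$ to $x_1$, and its reflections give $\Gamma$. We have also shown that
\begin{equation}\label{Gneg}
\Ho_\beta\text{ lies inside }\Gamma,\quad\text{and}\quad\mathcal G<0\text{ at all other points inside }\Gamma .
\end{equation}
\qed

\section{\boldmath Approximate solution of the $\db$ problem}\label{sec:dbar}

\subsection{Setup}

The function $\check Q=Q-2u$ is $C^1$ and subharmonic in $\C$, and harmonic in $D$. Let $\E$ be analytic in $D$ with $|\E|^2=e^{N\check Q}$. In Case I we take $\E=e^{N(tg+\ell/2)}$, which may be multi-valued. In Case II we take $\E=\E(i\beta)e^{NH}$ with $\E(i\beta)>0$. The analytic continuation satisfies
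\[
|\E|^2e^{-NQ}=e^{-2Nv^2}\ \text{ in the collars},\qquad |\E|=e^{N(m+Q/2)}\ \text{ in }K^\circ\setminus\Sigma_0 .
\]
At a double point the two collars overlap. Each has its own $v$ and its own continuations, and functions defined on collars are understood as sums of the two contributions.

We now specify a space $\mathcal X$, a function $R\perp\mathcal X$, and two functions $A$ and $B$.

\emph{Case I.} Let $\mathcal X$ be the space of polynomials of degree less than $n$. Put $d_0=1$ and
\[
R=e^{N\ell/2}P_{n,N},\qquad A=(\rho F')^{1/2}\Theta_n(\rho F)^\delta,\qquad B=\frac{C_AF'}{FA},
\]
where $C_A$ is the constant value of $|A|^2/|F'|$ on $\partial D$. Then $A\E=e^{N\ell/2}\mathcal P_n$ is single-valued in $D$. This is clear for $\omega\ge0$. For $\omega<0$, use $F'=z\mathcal F'(z^2)/F$ and the fact that $z^2/(F^2-F_0)$ has no zeros or poles. They show that $\mathcal P_n/F^n$ for even $n$, and $\mathcal P_n/(zF^{n-1})$ for odd $n$, is a zero-free function of $z^2$ on the simply connected domain of $\mathcal F$. It follows also that $B/\E$ is analytic and single-valued in $D$, and that it is $O(z^{-n-1})$ at infinity.

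\emph{Case II.} Let $\mathcal X$ be the space of entire functions of finite norm. Let $f$ and $f^*$ be bounded functions with the following properties. The support of $f$ lies in $D$, within $o(1)$ of $\{\pm i\beta\}$, and at distance at least $d_0$ from $\partial D$, where $\eta N^{-1/3}\le d_0\le1$. The support of $f^*$ lies in a fixed compact set. Finally,
\begin{equation}\label{source}
\|f\|_{L^1}\le C,\qquad|f|\le N^C,\qquad|f^*|\le O(N^{-\infty})e^{N\check Q/2}.
\end{equation}
Let $R$ be the solution of $\db R=\pi f\E+f^*$ that has finite norm and is orthogonal to $\mathcal X$. With the kernels \eqref{kernels}, put
\[
A(z)=\int\mathcal L(z,w)f(w)\,dA(w),\qquad B(z)=-\int\mathcal S(z,w)\overline{f(w)}\,dA(w).
\]

We have $\bar\nu=F'/(F|F'|)$ in Case I and $\bar\nu=-F'/(F|F'|)$ in Case II. So in both cases
\begin{equation}\label{bc}
A=\bar\nu\,\overline B\qquad\text{on }\partial D .
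\end{equation}
Put $\varepsilon_N=N^{-1}d_0^{-5/2}$, and add $N^{-1/10}$ to this if $\partial D$ has a double point. Write $d=d(z)$ for the distance from $z$ to $\partial D$.

\begin{proposition}\label{dbar}
\textup{(a)} $\|R\|=O(N^{-1/4}d_0^{-1/2})$, and $R=\E\,(A+O(\varepsilon_N/d))$ on bounded subsets of $D$.

\textup{(b)} On compact subsets of $\C\setminus\{\pm ia\}$ we have $|R|\le N^Ce^{NQ/2}$ and $|\psi_R|\le N^Ce^{-N\check Q/2}$.

\textup{(c)} For $z\in D$ in a compact subset of $\C\setminus\{0,\pm ia\}$ with $d\ge N^{-1/3}$,
\[
\psi_R=\sqrt{2\pi/N}\;\overline{\E}^{\,-1}\big(\overline B+O(\varepsilon_N/d)\big).
\]

\textup{(d)} In Case II, the solutions $R_1,R_2$ for two sources satisfy
\[
\langle R_1,R_2\rangle=\pi\sqrt{2\pi/N}\left(\iint\mathcal S(z,w)f_1(z)\overline{f_2(w)}\,dA(z)\,dA(w)+O(\varepsilon_Nd_0^{-1/2})\right).
\]
\end{proposition}

We use H\"ormander's theorem \cite[Section 4.2]{Ho}. It says that if $\partial\db\Phi\ge\vartheta$ for a continuous $\vartheta>0$, then $\db y=j$ has a solution with $\int|y|^2e^{-\Phi}dA\le\int|j|^2e^{-\Phi}\vartheta^{-1}dA$.

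\begin{lemma}\label{horm}
If $j$ is supported in a fixed compact set and $|j|\le e^{N\check Q/2}$, then $\db y=j$ has a solution with $\|y\|\le C$ and with $|y|\le CNe^{N\check Q/2}$ on compact sets. In Case I it satisfies $y=O(z^{n-1})$ at infinity.
\end{lemma}

\begin{proof}
In Case I take $\Phi=\frac nt\check Q+\log(1+|z|^2)$. In Case II take $\Phi=N\check Q+\Phi_0$, where $\Phi_0$ is smooth, compactly supported, and equal to $|z|^2$ near $\overline D$. Then $\Phi\le NQ+C$ everywhere and $\Phi=N\check Q+O(1)$ on compact sets. The pointwise bound follows from the Cauchy--Pompeiu formula on disks of radius at most $1/N$. The growth in Case I follows from $\Phi=(2n+2)\log|z|+O(1)$ at infinity.
\end{proof}

\subsection{A function with exact orthogonality}

Let $\chi_0$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put $\chi=\chi_0(N^{2/5}v)$. By \eqref{bc} we can write
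\[
A-2\overline B\,\partial v=2vE\,\partial v
\]
with $E$ smooth on the support of $\chi$. Both $E$ and $\nabla E$ are controlled by the derivatives of $A$ and $B$ of order at most two. So they are bounded in Case I, and bounded by $C\int|z-w|^{-3}|f(w)|\,dA(w)$ in Case II. By Minkowski's inequality, their $L^2$ norms on the level curves of $v$ in the support of $\chi$ are $O(d_0^{-5/2})$. Similarly, the norm of $A$ on these curves is $O(d_0^{-1/2})$. Define
\[
\widehat\psi=\overline\E^{\,-1}\left[2\overline B\int_{-\infty}^v\chi_0(N^{2/5}s)e^{-2Ns^2}ds-\frac{\chi E}{2N}e^{-2Nv^2}\right].
\]
This extends by zero to the rest of $K$. It extends to the rest of $D$ as $\theta_N\overline{B/\E}$, where $\theta_N=\sqrt{2\pi/N}+O(N^{-\infty})$. Differentiation gives
\[
\widehat R:=e^{NQ}\partial\widehat\psi=\E\Big(\chi A-\frac1{2N}\partial(\chi E)\Big).
\]
Integration by parts shows that $\widehat R\perp\mathcal X$, and Liouville's theorem shows that $\psi_{\widehat R}=\widehat\psi$. Moreover,
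\begin{equation}\label{Rhat}
\|\widehat R-\chi A\E\|=O(N^{-5/4}d_0^{-5/2}),\qquad\|\chi A\E\|=O(N^{-1/4}d_0^{-1/2}).
\end{equation}

\subsection{\boldmath A function with exact $\db$ derivative}

Let $\chi^\sharp=1$ on $\overline D$. On the $K$ side of each collar let $\chi^\sharp=\chi_0(v/(\eta|z|^2))$, and let it vanish elsewhere. For small $\eta$ the transition takes place inside $K$. This is true at a double point too, because $K$ has thickness comparable to $|z|^2$ there.

If there is no double point, put $h=1$. Otherwise, on each component of $D$ put
\[
h=\prod_{\xi}\left(\frac{F-\xi}{F-(1\mp N^{-1/5})\xi}\right)^{50}.
\]
Here $\xi$ runs over the boundary values of $F$ at $0$, and the upper sign is for Case I. On the supports of $\chi$ and $\chi^\sharp$,
\begin{equation}\label{hest}
|h|\le C\min(1,N^{1/5}|z|)^{50},\qquad|h-1|\le C\min(1,N^{-1/5}|z|^{-1}).
\end{equation}
Let $A^\sharp=hA$ in Case I, and $A^\sharp(z)=h(z)\int\mathcal L(z,w)f(w)h(w)^{-1}dA(w)$ in Case II. Then $A^\sharp-A$ is analytic, and on bounded sets it obeys the second bound in \eqref{hest}.

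On the support of $\db\chi^\sharp$ we have $|\db\chi^\sharp|\le C|z|^{-2}$ and $|\E|\le e^{N\check Q/2-\eta N|z|^4}$. By \eqref{hest} it follows that $|A^\sharp\E\,\db\chi^\sharp|\le CN^{-2}e^{N\check Q/2}$. Lemma \ref{horm} then gives a function $y$ such that
\[
R^\sharp=\chi^\sharp A^\sharp\E+y\in R+\mathcal X,\qquad\|y\|=O(N^{-2}),\qquad|y|\le CN^{-1}e^{N\check Q/2}\ \text{ locally}.
\]
The same bounds give $\|(\chi^\sharp-\chi)A^\sharp\E\|=O(N^{-2})$. At a double point, \eqref{hest} gives $\|\chi(A^\sharp-A)\E\|=O(N^{-1/10-1/4})$. Together with \eqref{Rhat} this yields $\|R^\sharp-\widehat R\|=O(\varepsilon_NN^{-1/4})$. Since $R-R^\sharp\in\mathcal X$ and $R-\widehat R\perp\mathcal X$, Pythagoras' theorem gives
\begin{equation}\label{pyth}
\|R-R^\sharp\|+\|R-\widehat R\|=O(\varepsilon_NN^{-1/4}).
\end{equation}

\subsection{Proof of Proposition \ref{dbar}}

(a) The norm bound follows from \eqref{Rhat} and \eqref{pyth}. Let $U=(R-A\E-y)/\E$, divided also by $F^\delta$ in Case I. Then $|U|$ is bounded and subharmonic in $D$. By \eqref{pyth} and \eqref{hest}, the integral of $|U|^2$ over the layer $0<v<CN^{-1/2}$ is $O(\varepsilon_N^2N^{-1/2})$.

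For $d=O(N^{-1/2})$, the mean value inequality gives $U=O(\varepsilon_N/d)$. For larger $d$, choose a level curve in $0<v<N^{-1/2}$ on which $U$ has $L^2$ norm $O(\varepsilon_N)$. The Poisson kernel of that curve is $O(1/d)$, and we get the same bound.

(b) The bound for $R$ follows from the norm bound and the Cauchy--Pompeiu formula on disks of radius at most $1/N$. Let $\chi_z$ be a cutoff at scale $1/N$ that equals $1$ near $z$. By Lemma \ref{horm}, the equation $\db y_z=\db\chi_z(s)/(s-z)$ has a solution with $\|y_z\|\le CN^2e^{-N\check Q(z)/2}$, and $(1-\chi_z)/(s-z)+y_z\in\mathcal X$. Hence
\[
\pi\psi_R(z)=\big\langle R,\,y_z-\chi_z/(s-z)\big\rangle ,
\]
and both terms are at most $N^Ce^{-N\check Q(z)/2}$.

(c) Let $q=R^\sharp$ in Case I. In Case II let $q$ be $\chi^\sharp h\E$, corrected to an entire function by Lemma \ref{horm}. Then $\|q\|=O(N^{-1/4})$, and $|q|$ is comparable to $|\E|$ on bounded subsets of $D$ away from $0$. Also $(q(s)-q(z))/(s-z)\in\mathcal X$. Therefore
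\[
\pi\big(\psi_R-\widehat\psi\big)(z)\,\overline{q(z)}=\int\frac{(R-\widehat R)(s)\,\overline{q(s)}}{\bar z-\bar s}\,e^{-NQ(s)}dA(s).
\]
The region $|s-z|>\eta d$ contributes $O(\varepsilon_NN^{-1/2}/d)$, by \eqref{pyth}. In the remaining disk $\widehat R=0$, and $|Rq|e^{-NQ}\le N^Ce^{-2Nu}=O(N^{-\infty})$ by (a).

(d) By \eqref{pyth} and (a) we may replace $R_2$ by $\widehat R_2$. Since $|\widehat\psi_2|\le N^Ce^{-N\check Q/2}$,
\[
\langle R_1,\widehat R_2\rangle=-\int\db R_1\,\overline{\widehat\psi_2}\,dA=-\pi\theta_N\int f_1B_2\,dA+O(N^{-\infty}).\qquad\qed
\]

\section{Steepest descent analysis}\label{sec:steep}

\subsection{\boldmath Asymptotics in $K$}

For $z\in K^\circ$ put
\[
R^\flat(z)=R(z)-\frac1{\pi W(z)}\int_{\Delta_z}\frac{\db R(w)\,W(w)e^{N(z-w)\bar w}}{z-w}\,dA(w).
\]
In Case I we have $R^\flat=R$.

\begin{proposition}\label{steep}
The function $A\E$ continues across $\partial D$ to a single-valued analytic function on $K\setminus\Sigma_0$, with $|A(z)|=|S'(z)|^{1/2}|B(w(z))|$. The following hold uniformly near $z_0$.

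\textup{(a)} If $z_0\in K^\circ\setminus\Sigma_0$ is not a critical value, then $R^\flat=\E\,(A+O(\varepsilon_N))$.

\textup{(b)} If $z_0\in K^\circ$ and $\epsilon>0$, then $R^\flat=O(e^{N(m+Q/2+\epsilon)})$.

\textup{(c)} Let $z_0\in\partial D\setminus\{0\}$. In Case II assume also that $z_0\ne\pm i\beta$ and that $|\db R|\le e^{N(Q/2-\eta)}$ near $z_0$. Then $R=\E\,(A+O(\varepsilon_N))$.
\end{proposition}

\begin{proof}
Divide \eqref{rep} by $W(z)$. By Proposition \ref{dbar}(b), the two integrands on the contour are bounded by
\begin{equation}\label{sizes}
N^C|w-z|^{-1}e^{N(Q(z)/2+\phi_z(w)-u(w))}\qquad\text{and}\qquad N^Ce^{N(Q(z)/2+\phi_z(w))}.
\end{equation}
Our assumptions on the source imply $|\db R|e^{-NQ/2}=O(N^{-\infty})$. So the part of the area integral outside $\Delta_z$ is $O(N^{-\infty})e^{N(m+Q/2)}$. Taking $G=G_{z_0}$ gives (b).

For (a) we use the contour $\gamma_z$ of Lemma \ref{pass}(b). Since $u>0$ at the saddle, \eqref{sizes} shows that everything is exponentially small relative to $\E(z)$, except the second integrand near $w(z)$. By Proposition \ref{dbar}(c), that part is
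\[
-\frac{\sqrt{2\pi N}}{2\pi i\,W(z)}\int\big(\overline{B(w)}+O(\varepsilon_N)\big)\frac{e^{Nz\bar w}}{\overline{\E(w)W(w)}}\,d\bar w .
\]
The exponent has $\bar w$-derivative $N(z-\sigma(w))$, and its second derivative at the saddle is $-N/S'(z)$. The saddle point method gives
\begin{equation}\label{lead}
\big(-S'(z)\big)^{1/2}\,\frac{\overline{B(w)}\,e^{Nz\bar w}}{W(z)\overline{\E(w)W(w)}}\bigg|_{w=w(z)}+O\big(\varepsilon_N|\E(z)|\big).
\end{equation}
The square root is fixed by the orientation of $\gamma_z$, and the choice of branch of $W$ cancels. So the leading term is single-valued and analytic in $z$. Its singularities at critical values in $K^\circ\setminus\Sigma_0$ are removable.

To identify the leading term, note that its exponential factor has logarithmic derivative $N(S-V')=\E'/\E$, and that it equals $\E$ on $\partial D$, where $w(z)=z$. On $\partial D$ the root is $\bar\nu$, because the contour passes the saddle in the direction $i\nu$. By \eqref{bc}, the leading term is the continuation of $A\E$. This proves (a) and the first assertion.

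For (c), let $\Delta$ be a small disk centered at $z_0$. For $z\in\Delta\cap K^\circ$ we use the circle $C_z$ of Lemma \ref{pass}(c). The area term is exponentially small relative to $\E$, and \eqref{sizes} gives $R=O(N^C\E)$.

If $d=d(z)\ge N^{-1/4}$, then Proposition \ref{dbar}(c) applies on the arc of $C_z\cap D$ at distance at least $d/2$ from $\partial D$. All other contributions are $O(N^Ce^{-\eta Nd^2}\E)$. After rescaling by $d$, the saddle point method applies uniformly with large parameter $Nd^2$, and it gives $R/\E-A=O(\varepsilon_Nd^{-2})$. Combining the two ranges of $d$ with Proposition \ref{dbar}(a), we get
\begin{equation}\label{domar}
|R/\E-A|\le C\varepsilon_Nd^{-j}\qquad\text{on }\overline\Delta\setminus\partial D
\end{equation}
for some fixed integer $j$.

Subtract from $R$ the Cauchy transform of $\db R$ over a slightly larger disk. This is exponentially small relative to $\E$ if $\Delta$ is small, so we may assume that $R/\E-A$ is analytic on $\overline\Delta$. Let $z_1,z_2$ be the points where $\partial\Delta$ crosses $\partial D$. By \eqref{domar}, the function $(z-z_1)^j(z-z_2)^j(R/\E-A)$ is $O(\varepsilon_N)$ on $\partial\Delta$. The maximum principle gives (c).
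\end{proof}

\subsection{Proof of Theorem \ref{thm:pre}}

The function $B$ has no zeros in $\overline D\setminus\{0\}$, and $0$ is never a saddle. So the continuation of $\mathcal P_n$ in Proposition \ref{steep} has no zeros in $K\setminus\Sigma$. Propositions \ref{dbar}(a) and \ref{steep} give $P_{n,N}/\mathcal P_n=1+O(\varepsilon_N)$ locally uniformly off $\Sigma$, except near $0$, $\infty$ and the critical values. The quotient is analytic at those of these points that are not in $\Sigma$, because $P_{n,N}(0)=0$ for odd $n$. The maximum principle extends the estimate to them. \qed

\subsection{Proof of Theorem \ref{thm:post}}

We are in Case II. Put $M=n+2cN=NT+\delta$, so that $|P_0|^2e^{-NQ}=|z|^{2M}e^{-N|z|^2}$. If $t=t_c$, we pass to a subsequence along which $\delta/\lambda\to s\in\R$.

\subsubsection{An exact decomposition}

Let $b=\beta$ if $t>t_c$, and $b=\beta e^{-1/\lambda}$ if $t=t_c$. Let $\chi_b$ be a smooth radial function that increases from $0$ to $1$ in $b\le|z|\le b+1/N$, with gradient $O(N)$. The functions
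\[
e_k=\kappa_k^{-1}\chi_b\,(z/i)^kP_0,\qquad\kappa_k^2=\int\chi_b^2|z|^{2M+2k}e^{-N|z|^2}dA,\qquad k\ge0,
\]
are orthonormal. For $q\in\mathcal X$, the number $\langle q,e_k\rangle$ is a non-zero multiple of the coefficient of $z^k$ in the Laurent series of $q/P_0$ in $|z|>a$.

Let $\Pi$ be the orthogonal projection onto $\mathcal X$, and put $R_k=\Pi e_k-e_k$. From now on $k$ and $l$ are even. With $\mathsf G_{kl}=\langle R_l,R_k\rangle$ we have $\langle\Pi e_l,e_k\rangle=(I-\mathsf G)_{kl}$. We show below that $I-\mathsf G$ is invertible. Let
\[
\xi=(I-\mathsf G)^{-1}\mathbf e,\qquad\mathbf e=(1,0,0,\dots)^{\mathsf T}.
\]
The entire function $\Pi\sum\xi_ke_k$ has the parity of $n$. It has inner product $1$ with $e_0$ and is orthogonal to all other $e_k$. So it is a polynomial of degree $n$. It is orthogonal to the polynomials of lower degree, because every $e_k$ is. Hence
\begin{equation}\label{decomp}
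\kappa^{-1}P_{n,N}=\sum_k\xi_ke_k+R,\qquad R=\sum_k\xi_kR_k,\qquad\|\kappa^{-1}P_{n,N}-e_0\|^2=\xi_0-1 .
\end{equation}
Here $\kappa=\langle P_{n,N},e_0\rangle=\kappa_0(1+O(N^{-\infty}))$, and this error is exponentially small if $t>t_c$.

The sequence $\kappa_k$ is log-convex, so $\kappa_0/\kappa_k\le(\kappa_0/\kappa_1)^k$. Also $\kappa_1/\kappa_0=\sqrt{M/N}+O(1/N)$. Put
\[
\vartheta=(b+1/N)\frac{\kappa_0}{\kappa_1},\qquad\mu=\frac{|P_0(i\beta)|}{\kappa_0\,\E(i\beta)} .
\]
If $t>t_c$, then $\vartheta\le1-\eta$, and by Stirling's formula $\mu$ is comparable to $N^{1/4}e^{N(u-u_0)(i\beta)}$. This is exponentially small, because $u-u_0$ increases along the imaginary axis from $i\beta$ up to $\partial\Ho$, where it is negative. If $t=t_c$, then
\begin{equation}\label{mucrit}
\vartheta=1-\frac{1+o(1)}\lambda,\qquad\pi\sqrt{2\pi/N}\,\beta\mu^2\to1 ,
\end{equation}
and $\beta^k\kappa_0/\kappa_k\to1$ for $k=O(\lambda)$.

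\subsubsection{The sources}

We have $R_k\perp\mathcal X$ and $\db R_k=-\db e_k$. Write $-\db e_k=\pi f_k\E+f_k^*$, where the first term is the part within angle $N^{-1/4}$ of the imaginary axis. In the coordinate $w=i\beta e^\tau$,
\[
\frac{(w/i)^kP_0(w)}{\kappa_k\E(w)}=i^n\mu\,\frac{\beta^k\kappa_0}{\kappa_k}\,e^{(k+\delta)\tau+N\varphi(\tau)},\qquad\varphi(\tau)=\int_0^\tau\big(T-p(i\beta e^{\tau'})\big)d\tau' .
\]
By \eqref{phole}, $\varphi=\varkappa\tau^2/2+O(\tau^3)$ if $t>t_c$, and $\varphi=-\alpha\tau^3/3+O(\tau^4)$ if $t=t_c$. So on the support of $f_k$ in $\C^+$,
\[
|e^{\delta\tau+N\varphi}|\le C\exp\big(-\eta(\Im\tau)^2/\gamma_N^2\big).
\]
The function $|\db e_k|e^{-N\check Q/2}$ is a radial function times $e^{Nu}$, and $u$ is non-increasing along circles away from the imaginary axis. Hence $f_k$ and $f_k^*$, divided by $\gamma_N\mu\vartheta^k$, satisfy \eqref{source} uniformly in $k$. We may take $d_0=\eta$ if $t>t_c$ and $d_0=\eta N^{-1/3}$ if $t=t_c$. In both cases $\varepsilon_N\to0$.

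The measure $\pi^{-1}\db\chi_b\,dA$ is an average of $dw/(2\pi i)$ over circles $|w|=r\in[b,b+1/N]$. Let $U$ be analytic and bounded near $i\beta$. For $t>t_c$, Laplace's method gives
\begin{equation}\label{lap1}
\int_{\C^+}Uf_0\,dA=-i^{n+1}\beta\mu\gamma_N\big(U(i\beta)+O(N^{-1})\big).
\end{equation}
For $t=t_c$ we substitute $\varsigma=-\lambda\tau$ and use $\Ai(x)=\frac1{2\pi i}\int_{1+i\R}e^{\varsigma^3/3-x\varsigma}d\varsigma$. For $k=O(\lambda)$, dominated convergence gives
\begin{equation}\label{lap2}
\int_{\C^+}Uf_k\,dA=-i^{n+1}\beta\mu\lambda^{-1}\big(U(i\beta)\Ai(s+k/\lambda)+o(1)\big).
\end{equation}

\subsubsection{The Gram matrix}

If $t>t_c$, Proposition \ref{dbar}(a) gives $|\mathsf G_{kl}|\le e^{-\eta N}\vartheta^{k+l}$. So $I-\mathsf G$ is invertible, and
\begin{equation}\label{xi1}
|\xi_k-\mathbf e_k|\le Ce^{-\eta N}\vartheta^k .
\end{equation}

If $t=t_c$, the same bound gives $|\mathsf G_{kl}|\le C\lambda^{-1}\vartheta^{k+l}$. We compute the limit from Proposition \ref{dbar}(d). For two points of the support in $\C^+$, with coordinates $\varsigma$ and $\varsigma'$,
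\[
\mathcal S=\frac{\lambda(1+o(1))}{\beta(\varsigma+\overline{\varsigma'})},\qquad\frac1{\varsigma+\overline{\varsigma'}}=\int_0^\infty e^{-x(\varsigma+\overline{\varsigma'})}dx .
\]
The lower half-plane contributes the same amount. The mixed terms are $O(\lambda^{-2})$, since $\mathcal S$ is bounded for them. Using \eqref{mucrit}, we obtain for $k,l=O(\lambda)$
\[
\mathsf G_{kl}=\frac2\lambda\Big(K_{\Ai}\big(s+\tfrac k\lambda,s+\tfrac l\lambda\big)+o(1)\Big),\qquad K_{\Ai}(x,x')=\int_0^\infty\Ai(x+y)\Ai(x'+y)\,dy .
\]

Identify sequences with step functions on $(s,\infty)$, with steps of length $2/\lambda$. By dominated convergence, $\mathsf G$ tends in Hilbert--Schmidt norm to the Airy operator $K_{\Ai}$ on $L^2(s,\infty)$, and $\frac\lambda2\mathsf G\mathbf e\to K_{\Ai}(\cdot,s)$ in $L^2$. By Tracy and Widom \cite{TW}, $I-K_{\Ai}$ is invertible on this space and
\[
\big((I-K_{\Ai})^{-1}\Ai\big)(s)=q_{\rm HM}(s).
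\]
So $(I-\mathsf G)^{-1}$ exists and is uniformly bounded for large $N$. From $\xi-\mathbf e=(I-\mathsf G)^{-1}\mathsf G\mathbf e=\mathsf G\xi$ we first get $\|\xi-\mathbf e\|_{\ell^2}=O(\lambda^{-1/2})$, and then
\begin{equation}\label{xi2}
|\xi_k-\mathbf e_k|\le C\lambda^{-1}\vartheta^k,\qquad\sum_k\xi_k\Ai(s+k/\lambda)\to q_{\rm HM}(s).
\end{equation}

In both cases $\sum|\xi_k|\vartheta^k=O(1)$. So Propositions \ref{dbar} and \ref{steep} apply to $R/(\gamma_N\mu)$, with $R$ from \eqref{decomp}. Let $A$ be the function associated with $R$. We use \eqref{lap1}--\eqref{xi2} with $U=\mathcal L(z,\cdot)$, and parity for the lower half-plane. This gives, locally uniformly in $\C_0\setminus\{\pm i\beta\}$,
\begin{equation}\label{holeterm}
\kappa\,\E\,\big(A+O(\gamma_N\mu\varepsilon_N)\big)=\gamma_NP_0(i\beta)e^{NH}\big(\Lambda_n+o(1)\big).
\end{equation}
If $t>t_c$, the term $o(1)$ is $O(\varepsilon_N)$.

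\subsubsection{The area term}

Let $z\ne0$ lie in a compact subset of $K^\circ$, with $|z|^2\le T$. By \eqref{decomp} and the definition of $R^\flat$,
\[
\kappa^{-1}P_{n,N}(z)=R^\flat(z)+\sum_k\frac{\xi_kJ_k(z)}{i^k\kappa_kW(z)} ,
\]
where $J_k$ is an average over $r\in[b,b+1/N]$ of
\begin{equation}\label{Jk}
\mathbf 1_{|z|>r}\,z^{M+k}+\frac1{2\pi i}\int_{\{|w|=r\}\cap\Delta_z}\frac{w^{M+k}e^{N(z-w)\bar w}}{w-z}\,dw .
\end{equation}
The arc of integration is empty or centered at $rz/|z|$. The branches are those of $z^M=P_0W$, continued along the ray through $z$.

Extend the integral to the whole circle, cut at $-rz/|z|$. The error is
\begin{equation}\label{err}
O\big(r^{M+k}e^{-Nr^2/2}e^{N(m(z)+|z|^2/2)}\big).
\end{equation}
With $x=z/w$, the extended integral becomes
\[
\frac{z^{M+k}}{2\pi i}\int_{|x|=|z|/r}\frac{x^{-M-k-1}e^{Nr^2(x-1)}}{1-x}\,dx,\qquad|\arg x|<\pi .
\]
Move the contour out to $|x|=x_r:=T/r^2>1$. This produces three terms.
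\begin{itemize}
\item If $|z|<r$, the pole at $1$ contributes $z^{M+k}$. Together with the first term of \eqref{Jk}, we get $z^{M+k}$ in all cases.
\item The two sides of the negative axis contribute $O(r^{M+k}e^{-Nr(r+|z|)})$. This is within \eqref{err}, because $-2m(z)\le(|z|+a)^2$.
\item The large circle contributes $z^{M+k}$ times $O\big((x_r-1)^{-1}e^{-NT(\log x_r-1+1/x_r)}\big)$. This factor is $O(N^{-\infty})$, and it is exponentially small if $t>t_c$.
\end{itemize}
Since $u(ir)\ge\eta N^{-2/3}$, we also have
\begin{equation}\label{small}
\kappa_k^{-1}r^{M+k}e^{-Nr^2/2}\le C\mu\vartheta^ke^{-Nu(ir)}=\mu\vartheta^kO(N^{-\infty}).
\end{equation}
Put $Z(z)=\sum_k\xi_k(z/i)^k\kappa/\kappa_k$. Summing over $k$, we find
\begin{equation}\label{inK}
P_{n,N}=P_0\big(Z+O(N^{-\infty})\big)+\kappa R^\flat+\kappa\mu\,O(N^{-\infty})e^{N(m+Q/2)} .
\end{equation}
If $t>t_c$, then the first error term and $Z-1$ are exponentially small for $|z|^2\le T$, by \eqref{xi1}. If $t=t_c$, then \eqref{xi2} shows that $Z$ is bounded on the closed disk and tends to $1$ locally uniformly in the open disk.

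\subsubsection{Conclusion of the proof}

Let $z_0\notin\Sigma$ with $|z_0|^2\le T$. If $z_0\in K^\circ$, we use \eqref{inK} with Proposition \ref{steep}(a), or with part (b) when $z_0\notin\C_0$. In the latter case $z_0$ is outside $\Gamma$.

If $z_0\in\overline\Ho$, we use $P_{n,N}=\chi_bP_0Z+\kappa R$ with Proposition \ref{dbar}(a) or \ref{steep}(c). The hypothesis on $\db R$ in Proposition \ref{steep}(c) holds by \eqref{small} if $t>t_c$, since $u(i\beta)>0$. If $t=t_c$, then $\db R$ vanishes near $z_0$.

In all cases $P_{n,N}$ is the sum of a bounded multiple of $P_0$ and a second term. The second term is \eqref{holeterm} on $\C_0$, and it has at most the same exponential size elsewhere. The two terms compare according to
\[
\left|\frac{P_0(z)}{P_0(i\beta)e^{NH(z)}}\right|=|z/\beta|^\delta e^{N\mathcal G(z)}.
\]
Outside $\Gamma$ we have $\mathcal G>0$ and the first term dominates. By \eqref{Gneg}, $\chi_b=1$ near the points of $\overline\Ho$ outside $\Gamma$. Inside $\Gamma$, again by \eqref{Gneg}, either $\mathcal G<0$ or $\chi_b=0$ near $z_0$, so the second term dominates.

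The function $\Lambda_n$ has no zeros, except for a simple zero at $0$ when $a^2<c$ and $n$ is odd. There $P_{n,N}$ vanishes too, and the maximum principle applies. This proves \eqref{in}. It also proves \eqref{out} for $|z|^2<T$, and for $|z|^2=T$ if $t>t_c$. In that case the maximum principle gives \eqref{out} for $|z|^2>T$.

Finally let $t=t_c$, and write $P_{n,N}/P_0=1+\sum_{j\ge1}c_jz^{-j}$ for $|z|>a$. Restricting the norm in \eqref{decomp} to $b<|z|<\sqrt T$ gives $\sum|c_j|^2T^{-j}=O(\lambda^{-1})$. Hence
\[
|P_{n,N}/P_0-1|\le C\lambda^{-1/2}(|z|-\sqrt T)^{-1/2},\qquad|z|>\sqrt T .
\]
Near a point of the circle other than $\pm i\beta$, we have seen that the quotient is bounded on the inner side. The argument following \eqref{domar} shows that it is bounded in a full neighborhood. By Vitali's theorem it tends to $1$ there. \qed

\subsection{Proof of Theorem \ref{thm:zeros}}

The location of the zeros follows from Theorems \ref{thm:pre} and \ref{thm:post}. These theorems also show that $N^{-1}\log|P_{n,N}|$ converges, locally uniformly off $\Sigma\cup\{0\}$, to a function $U$ with $2\partial U=S-V'$. This function is continuous on $\C$. For $t<t_c$ this is because $U=m+(Q-\ell)/2$ in $K^\circ$, and for $t\ge t_c$ it is because $\mathcal G$ is continuous and vanishes on $\Gamma$. The gradient of $U$ is bounded near $\Sigma$, so $\Delta U=|S_+-S_-|\,|dz|$ on $\Sigma$.

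Any weak limit $\mathfrak m$ of the normalized zero counting measures satisfies $\int\log|z-s|\,d\mathfrak m(s)=U(z)/t$ almost everywhere. Taking Laplacians gives $\mathfrak m=\Delta U/(2\pi t)$. \qed

\section{Conclusion and further work}

Theorems \ref{thm:pre} and \ref{thm:post} give the strong asymptotics off the mother body at every point of the phase diagram for two symmetric insertions. We have not computed the local behavior at the endpoints and vertices of $\Sigma$. In particular, the Pearcey asymptotics at $t=t^*$ predicted in \cite{KKL} are not proved here. We also do not expect our error terms at double points to be optimal.

Lemma \ref{stokes} and the method of Section \ref{sec:dbar} do not depend on the symmetry of the charges. We used the symmetry to determine the geometry, and to ensure that the polynomial has the same exponential size in all holes. For unequal charges these sizes will in general differ, and each hole will have to be analyzed on its own scale.

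\end{document}
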